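\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp thresholds for dark energy in a noncommutative-geometry setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The smeared particles of noncommutative geometry have been proposed as the origin of dark energy. This paper determines when they can accelerate the expansion. The particles may move, overlap, cluster, and interact in any way allowed by the Einstein equations and the weak energy condition, provided that the metric stays close to a smooth one. Consider $N$ particles of size $\sqrt\beta$ in a region of unit size, in the limit $\beta\to0$. If the optical depth $N\beta$ stays bounded, then their averaged stress-energy tensor satisfies the strong energy condition. If the filling fraction $N\beta^{3/2}$ tends to zero, then $p\ge-\frac23\rho$. Both bounds and both thresholds are sharp. The proofs rest on an explicit inequality for conserved stress-energy tensors carried by small sets, which requires no symmetry, equilibrium, or separation between the sources.
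\end{abstract}

\section{Introduction}

Kuhfittig \cite{K17,K20} has argued that dark energy can be traced to noncommutative geometry. In this approach a point particle becomes a droplet of size $\sqrt\beta$ with radial pressure $p_r=-\rho$ \cite{NSS}. Ref.~\cite{K20} takes the pressure to be isotropic at large distances, inserts $p=-\rho$ in the Friedmann equation, and obtains an accelerated expansion. We will see in Sec.~\ref{S:NC} that the isotropy step fails. That does not settle the matter, since many overlapping and interacting droplets need not behave like a single one.

The known obstructions require special configurations. An isolated static body with negligible self-gravity has zero mean pressure, by von Laue's theorem \cite{Laue}. Avelino \cite{Av} used this fact, together with Birkhoff's theorem, to exclude gravastars as dark energy. Frozen networks of featureless strings and walls have $p=\omega\rho$ with $\omega=-1/3$ and $-2/3$, respectively \cite{BS,AS}. Green and Wald \cite{GW} allow general inhomogeneities and show that their gravitational backreaction acts like radiation. Their theorem does not restrict the averaged pressure of the matter itself beyond the weak energy condition, and that pressure is the quantity at issue here.

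It is shown in this paper that the averaged pressure is controlled by the size of the set that carries the energy. For $N$ smeared particles in a region of unit size, the least possible value of $\omega$ is
\begin{equation}\label{E:stairs}
\omega_{\min}=
\begin{cases}
-1/3&\text{if $N\beta$ is only known to be bounded},\\
-2/3&\text{if $N\beta\to\infty$ and $N\beta^{3/2}\to0$},\\
-1&\text{if $N\beta^{3/2}$ is bounded away from zero}.
\end{cases}
\end{equation}
The precise statement is Theorem \ref{T:sharp}. The first line is the main point: a background that is optically thin cannot accelerate the expansion, however it is arranged.

The closest mathematical work concerns divergence-free matrix fields. Ref.~\cite{ADHR} bounds the rank of a single such measure on a low-dimensional set. Ref.~\cite{DGPR} gives a quantitative mass bound under a pointwise rank condition. Gennaioli and Rindler \cite{GR} treat sequences that concentrate on sets of vanishing volume. For conserved tensors in flat space, the qualitative bound $\omega\ge-2/3$ can also be deduced from their theorem. The bound $\omega\ge-1/3$ concerns sequences that concentrate in one dimension less. To my knowledge it is new, as are the thresholds in Eq.~(\ref{E:stairs}) and the rates in Sec.~\ref{S:small}.

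Three tools are borrowed. Optimal transport was applied to divergence-free tensors by Serre \cite{Serre}. Projections and the Cauchy--Binet formula are used in a related problem by Firester and Tsiamis \cite{FT}. The proximal map is due to Moreau \cite{Mor}.

\section{Noncommutative geometry}\label{S:NC}

We use units with $c=G=1$ and signature $(-,+,+,+)$. The symbol $|\cdot|$ denotes the Euclidean norm of the components of a vector or tensor, and $C$ denotes a constant that may change from line to line.

A smeared particle of mass $m$ has density $\rho=mf_\beta(r)$, where \cite{K20}
\begin{equation}\label{E:f}
f_\beta(r)=\frac{\sqrt\beta}{\pi^2(r^2+\beta)^2},\qquad
\int_\ell^\infty4\pi r^2f_\beta\,dr\le\frac{4\sqrt\beta}{\pi\ell}.
\end{equation}
With $p_r=-\rho$, the conservation law gives
\begin{equation}
p_\perp=-\rho-\frac r2\rho'=\frac{r^2-\beta}{r^2+\beta}\,\rho .
\end{equation}
The difference $p_\perp-p_r$ does tend to zero for large $r$, but only because $\rho$ does. In fact $p_\perp/\rho\to+1$. The mean pressure $p=(p_r+2p_\perp)/3$ satisfies
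\begin{equation}
\int_0^R4\pi r^2p\,dr=-\frac{4\pi}{3}R^3\rho(R)\longrightarrow0 ,
\end{equation}
in agreement with von Laue's theorem. The droplet obeys the weak energy condition everywhere and violates the strong one in its core $r<\sqrt\beta$.

To allow for interactions, we do not prescribe the pressures of a collection of droplets. We assume only the weak energy condition and the bound
\begin{equation}\label{E:dom}
|T(t,\mathbf x)|\le\sum_{n=1}^Nm_nf_\beta\bigl(|\mathbf x-\mathbf z_n(t)|\bigr),\qquad
\sum_nm_n\le\mathcal M,\qquad|\dot{\mathbf z}_n|\le v_0 .
\end{equation}
Here $T$ is the stress-energy tensor of the background, $m_n\ge0$, and the world lines $\mathbf z_n$ are otherwise arbitrary. Constant factors can be absorbed in the $m_n$. So Eq.~(\ref{E:dom}) also covers the Gaussian profile of Ref.~\cite{NSS}, bounded Lorentz factors, and bounded deformations.

Consider a time interval of length $L$, and let $\ell\le L$. The tubes of radius $\ell$ about the world lines can be covered by at most $2NL/\ell$ Euclidean four-balls of radii $r_n=(2+v_0)\ell$. If $U$ is their union, then by Eq.~(\ref{E:f}),
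\begin{equation}\label{E:cover}
\sum_nr_n^{k+2}\le CNL\,\ell^{k+1},\qquad
\int_{U^c}|T|\,d^4x\le\frac4\pi\,\mathcal ML\,\frac{\sqrt\beta}{\ell},
\end{equation}
where $k=0,1,2$ and the integral extends over the given time interval. These two estimates are all that our lower bounds will use.

\section{The accelerating expansion}

\subsection{Large scale}\label{S:large}

Following Ref.~\cite{GW}, we describe averaging by a weak limit. A sequence $F_j\ge0$ is \emph{uniformly integrable} if $\sup_j\int(F_j-A)_+\to0$ as $A\to\infty$. Uniformly bounded sequences and $L^1$-convergent sequences have this property. On a bounded coordinate patch $\Omega\subset\R^4$ we assume the following.

\begin{itemize}
\item[(H1)] The metrics $g_j$ and $g$ are smooth and Lorentzian on $\overline\Omega$, $g_j\to g$ uniformly, and $|\partial g_j|^2$ is uniformly integrable.
\item[(H2)] $G^{\mu\nu}[g_j]=8\pi(T_j^{\mu\nu}+D_j^{\mu\nu})$, where $T_j$ and $D_j$ are symmetric and $|D_j|$ is uniformly integrable.
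\item[(H3)] $T_j$ satisfies the weak energy condition for $g_j$, is bounded in $L^1$, and converges weakly to a continuous tensor $T$.
\end{itemize}

The term $D_j$ represents any diffuse medium, including a cosmological constant. It need not satisfy an energy condition, and it may exchange energy and momentum with the sources $T_j$.

For $k=1,2$, we call the sources \emph{$k$-thin} if, for every $\varepsilon>0$, there are finite unions of balls $U_j$ with the following properties. The largest radius tends to zero, $\int_{\Omega\setminus U_j}|T_j|\le\varepsilon$ for large $j$, and
\begin{equation}
\sum_nr_n^3\ \text{ is bounded}\quad(k=1),\qquad\quad
\sum_nr_n^4\to0\quad(k=2).
\end{equation}
The balls may overlap and have different radii. They need not follow world lines, so short-lived fluctuations are included.

\begin{theorem}\label{T:limit}
Assume (H1)--(H3). If the sources are $k$-thin, then for every unit timelike vector $u$ of $g$,
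\begin{equation}\label{E:main}
T^\mu{}_\mu+(k+1)\,T_{\mu\nu}u^\mu u^\nu\ge0 .
\end{equation}
\end{theorem}

For a perfect fluid, Eq.~(\ref{E:main}) gives $k\rho+3p\ge0$. For $k=1$ it is the strong energy condition. The proof is in Sec.~\ref{S:proof}.

\begin{corollary}\label{C:acc}
Assume (H1)--(H3) with $1$-thin sources. Suppose also that either
\begin{itemize}
\item[(a)] $D_j\to0$ in $L^1$ and $\partial g_j\to\partial g$ in $L^2$, or
\item[(b)] $D_j=0$ and the $g_j$ belong to a Green--Wald family. That is, $g(\delta)-g=O(\delta)$, its first derivatives are bounded, their quadratic products have smooth weak limits as $\delta\to0$, and the matter obeys the weak energy condition.
\end{itemize}
Then $R_{\mu\nu}[g]u^\mu u^\nu\ge0$ for all timelike $u$. In particular, if $g$ is a Friedmann metric, then $\ddot a\le0$.
\end{corollary}

\begin{proof}
In case (a) the Christoffel symbols converge in $L^2$. Hence the Ricci tensors converge as distributions, and $G[g]=8\pi T$. In case (b), Sec.~II of Ref.~\cite{GW} shows that $G[g]=8\pi(T+t^{(0)})$, where $t^{(0)}$ is traceless and satisfies the weak energy condition. Such a tensor also satisfies the strong one. Now apply Theorem \ref{T:limit}. For comoving observers, $R_{\mu\nu}u^\mu u^\nu=-3\ddot a/a$.
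\end{proof}

We can now make Eq.~(\ref{E:stairs}) precise.

\begin{theorem}\label{T:sharp}
Let $\Omega=(t_1,t_2)\times(0,1)^3$ and assume (H1)--(H3). Let $T_j$ satisfy Eq.~(\ref{E:dom}) with $N=N_j$, $\beta=\beta_j\to0$, and $\mathcal M$, $v_0$ independent of $j$. Suppose that $T$ is a perfect fluid with $p=\omega\rho$ and $\rho>0$.
\begin{itemize}
\item[(i)] If $N_j\beta_j$ is bounded, then $\omega\ge-1/3$. Equality can occur.
\item[(ii)] If $N_j\beta_j^{3/2}\to0$, then $\omega\ge-2/3$. For any sequences with $N_j\beta_j\to\infty$, there is an example with $\omega=-2/3$.
\item[(iii)] For any sequences with $\inf_jN_j\beta_j^{3/2}>0$, there is an example with $\omega=-1$, the least value allowed by the weak energy condition.
\end{itemize}
In each example $g$ is a flat Friedmann metric and condition (a) of Corollary \ref{C:acc} holds.
\end{theorem}

For the lower bounds, take $\ell=C\sqrt{\beta_j}/\varepsilon$ in Eq.~(\ref{E:cover}). The sources are then $1$-thin in case (i) and $2$-thin in case (ii), so Theorem \ref{T:limit} applies. The examples are given in Sec.~\ref{S:ex}.

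\subsection{Small scale}\label{S:small}

We now work at finite $N$ and $\beta$. Von Laue's theorem comes from testing the conservation law with the dilation field $\mathbf x$. We need a substitute that is small everywhere and yet expands the sources at nearly unit rate in $3-k$ directions. In the two lemmas below, $\R^4$ carries its Euclidean structure, balls are closed, $d\in\{2,3,4\}$, and $\tau=\sum_nr_n^d$.

\begin{lemma}\label{L:v}
Given finitely many balls $B(y_n,r_n)$, there is a smooth convex function $v$ on $\R^4$ with $|\nabla v|\le108\,\tau^{1/d}$ such that
\begin{equation}\label{E:trace}
\tr_V\nabla^2v\ge d\qquad\text{on }\ \bigcup_nB(y_n,2r_n)
\end{equation}
for every $d$-dimensional subspace $V$. Here $\tr_V$ is the trace of the restriction to $V$.
\end{lemma}

\begin{proof}
Let $\pi_\alpha$ be the projections onto the $c_d=\binom4d\le6$ coordinate $d$-planes. Let $W_\alpha\subset\R^d$ be the union of the open balls with centers $\pi_\alpha y_n$ and radii $3r_n$. It has the same volume as a ball $B_R$ about the origin with $R\le3\tau^{1/d}$.

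By the theorems of Brenier \cite{Br} and McCann \cite{Mc}, there is a convex function $\phi$ whose gradient carries Lebesgue measure on $W_\alpha$ to Lebesgue measure on $B_R$. Its pointwise Hessian has determinant $1$ almost everywhere in $W_\alpha$. Replace $\phi$ by the supremum of its tangent planes at the points of $W_\alpha$ where $|\nabla\phi|\le R$. This leaves $\phi$ unchanged on $W_\alpha$ and makes it $R$-Lipschitz on all of $\R^d$.

The arithmetic--geometric mean inequality gives $\Delta\phi\ge d$ almost everywhere in $W_\alpha$. The same holds in the sense of distributions, because the singular part of the Hessian of a convex function is nonnegative. Mollifying on a scale less than $\min_nr_n$, we obtain a smooth convex $\phi_\alpha$ with $|\nabla\phi_\alpha|\le3\tau^{1/d}$ and with $\Delta\phi_\alpha\ge d$ on every $\pi_\alpha B(y_n,2r_n)$. Put
\[
v=c_d\sum_\alpha\phi_\alpha\circ\pi_\alpha .
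\]
Then $|\nabla v|\le3c_d^2\tau^{1/d}\le108\,\tau^{1/d}$.

Let the columns of the $4\times d$ matrix $Q$ be an orthonormal basis of $V$. By the Cauchy--Binet formula, $\sum_\alpha\det(\pi_\alpha Q)^2=1$. So for some $\alpha$ the matrix $J=\pi_\alpha Q$ has $(\det J)^2\ge1/c_d$. Its singular values are at most $1$, whence $JJ^{\mathsf T}\ge I/c_d$. Since every term of $v$ is convex,
\[
\tr_V\nabla^2v\ge c_d\tr\bigl(\nabla^2\phi_\alpha\,JJ^{\mathsf T}\bigr)\ge\Delta\phi_\alpha\ge d
\]
on the required set.
\end{proof}

The Hessian of $v$ has no useful upper bound. The proximal map will supply one, but it also displaces the balls. We compensate for the displacement by a fixed-point argument.

\begin{lemma}\label{L:xi}
Given finitely many balls $B(x_n,r_n)$ and $\lambda>0$, there is a smooth vector field $\xi$ on $\R^4$ with symmetric Jacobian such that
\begin{equation}\label{E:xi}
|\xi|\le108\,\lambda\tau^{1/d},\qquad0\le\nabla\xi\le I
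\end{equation}
everywhere, and
\begin{equation}\label{E:div}
\dv\xi\ge(5-d)\,\frac{\lambda}{1+\lambda}\qquad\text{on }\ \bigcup_nB(x_n,r_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\prod_nB(x_n,108\lambda\tau^{1/d})$, a compact convex set of configurations. For $z\in Y$, let $v_z$ be given by Lemma \ref{L:v} with centers $z_n$. It satisfies the inequality in Eq.~(\ref{E:trace}) on $\bigcup_nB(y_n,r_n)$ for every $y$ in the neighborhood
\[
O_z=\{y:|y_n-z_n|<r_n\text{ for all }n\}.
\]
Cover $Y$ by finitely many sets $O_{z^l}$, take a subordinate continuous partition of unity $\psi_l$, and put $w_y=\sum_l\psi_l(y)v_{z^l}$. Convexity, the gradient bound, and the trace inequality survive convex combinations. So $w_y$ has the first two properties everywhere and the third on $\bigcup_nB(y_n,r_n)$.

The map $y\mapsto\bigl(x_n-\lambda\nabla w_y(y_n)\bigr)_n$ is continuous from $Y$ to itself. By Brouwer's theorem it has a fixed point $y$. With $v=w_y$, this means that
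\[
x_n=y_n+\lambda\nabla v(y_n)\qquad\text{for all }n .
\]
The map $\mathrm{id}+\lambda\nabla v$ is the gradient of a smooth uniformly convex function, so it is a diffeomorphism of $\R^4$. Its inverse $P$ has Jacobian $(I+\lambda\nabla^2v)^{-1}$, evaluated at $P(x)$, and is therefore $1$-Lipschitz. Since $P(x_n)=y_n$, it maps $B(x_n,r_n)$ into $B(y_n,r_n)$. Define
\[
\xi(x)=x-P(x)=\lambda\nabla v(P(x)).
\]
If $0\le\kappa_1\le\dots\le\kappa_4$ are the eigenvalues of $\nabla^2v(P(x))$, then $\nabla\xi(x)$ is symmetric with eigenvalues $\lambda\kappa_i/(1+\lambda\kappa_i)$. This proves Eq.~(\ref{E:xi}).

For $x\in B(x_n,r_n)$, the trace inequality gives $\kappa_1+\dots+\kappa_d\ge d$. Hence the $5-d$ eigenvalues $\kappa_d,\dots,\kappa_4$ are at least $1$, which proves Eq.~(\ref{E:div}).
\end{proof}

In the next theorem Latin indices run from $1$ to $3$, and
\[
\rho=T^{00},\qquad3p=T^{ii},\qquad\Pi^{il}=\rho\,\delta^{il}+T^{il}.
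\]
In a Lorentz frame the weak energy condition implies
\begin{equation}\label{E:pos}
\rho\ge0,\qquad\Pi\ \text{is positive semidefinite}.
\end{equation}
The second property follows by adding the conditions for the two null vectors $(1,\pm\mathbf e)$.

\begin{theorem}\label{T:ineq}
Let $T$ and $E$ be symmetric locally integrable arrays on an open subset of $\R^4$, with $\partial_\mu(T^{\mu\nu}+E^{\mu\nu})=0$. Suppose that $T$ satisfies Eq.~(\ref{E:pos}). Let $k\in\{0,1,2\}$, let $U$ be a finite union of balls, and put $\tau=\sum_nr_n^{k+2}$. Then for every compactly supported $C^1$ function $\chi\ge0$ and all $\lambda>0$, $A\ge0$,
\begin{multline}\label{E:ineq}
\int\chi\,(k\rho+3p)\ge-3\int_{U^c}\chi\rho-\frac3{1+\lambda}\int\chi\rho-2\int\chi\,(|E|-A)_+\\
-108\,\lambda\,\tau^{1/(k+2)}\int\bigl(|T+E|+A\bigr)|\nabla\chi| .
\end{multline}
\end{theorem}

\begin{proof}
Take $\xi$ from Lemma \ref{L:xi} with $d=k+2$, and put $\zeta=(-\xi_0,\xi_1,\xi_2,\xi_3)$. Since $\partial_0\xi_i=\partial_i\xi_0$, the momentum densities cancel in $T^{\mu\nu}\partial_\mu\zeta_\nu$. What remains is
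\begin{equation}\label{E:point}
T^{\mu\nu}\partial_\mu\zeta_\nu=\Pi^{il}\partial_i\xi_l-\rho\dv\xi\le3(\rho+p)-\rho\dv\xi ,
\end{equation}
where we have used $\Pi\ge0$ and $\nabla\xi\le I$. Testing the conservation law with $\chi\zeta$ gives
\[
\int\chi\,T^{\mu\nu}\partial_\mu\zeta_\nu\ge-\sup|\xi|\int|T+E|\,|\nabla\chi|-\int\chi\,|E|\,|\nabla\xi| .
\]
By Eq.~(\ref{E:xi}), $|\nabla\xi|\le\min(2,\dv\xi)$. So $|E|\,|\nabla\xi|\le2(|E|-A)_++A\dv\xi$. Moreover,
\[
\int\chi\dv\xi=-\int\xi\cdot\nabla\chi\le\sup|\xi|\int|\nabla\chi| .
\]
Finally, $\dv\xi\ge0$ and Eq.~(\ref{E:div}) yield
\[
\int\chi\rho\dv\xi\ge(3-k)\int\chi\rho-3\int_{U^c}\chi\rho-\frac3{1+\lambda}\int\chi\rho .
\]
Combine these estimates with Eq.~(\ref{E:point}), noting that $3(\rho+p)-(3-k)\rho=k\rho+3p$.
\end{proof}

\begin{corollary}\label{C:rate}
In Minkowski space, let $T$ be conserved and satisfy the weak energy condition and Eq.~(\ref{E:dom}). Let $\chi$ be a $C^1$ cutoff supported in a four-cube of side $L$, with $0\le\chi\le1$ and $|\nabla\chi|\le c_0/L$. If $k\in\{0,1,2\}$ and $\sigma_k=N(\sqrt\beta/L)^{k+1}\le1$, then
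\begin{equation}\label{E:rate}
\int\chi\,(k\rho+3p)\ge-C\,\mathcal ML\,\sigma_k^{1/(3k+5)},
\end{equation}
where $C$ depends only on $c_0$ and $v_0$.
\end{corollary}

\begin{proof}
Put $\varepsilon=\sigma_k^{1/(3k+5)}$ and $\ell=\sqrt\beta/\varepsilon\le L$. By Eq.~(\ref{E:cover}), $\tau^{1/(k+2)}\le CL\varepsilon^2$. Apply Theorem \ref{T:ineq} with $E=0$, $A=0$, and $\lambda=1/\varepsilon$. Each error term is at most $C\mathcal ML\varepsilon$.
\end{proof}

So the averaged value of $\rho+3p$ can be negative only by a fraction $O\bigl((N\beta/L^2)^{1/8}\bigr)$ of $\mathcal M$. The estimate is uniform over all positions and motions of the particles.

\subsection{From the small scale to the large}\label{S:proof}

We now prove Theorem \ref{T:limit}. In any coordinates, the Einstein equations imply the exact conservation law \cite[Sec.~20.3]{MTW}
\[
\partial_\mu(S_j^{\mu\nu}+E_j^{\mu\nu})=0,\qquad
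S_j=(-\det g_j)\,T_j,\qquad E_j=(-\det g_j)(D_j+t_j).
\]
Here $t_j$ is the Landau--Lifshitz pseudotensor, which is symmetric and satisfies $|t_j|\le C|\partial g_j|^2$. By (H1) and (H2), $|E_j|$ is uniformly integrable. By (H3), $S_j$ converges weakly to $S=(-\det g)T$. It suffices to prove Eq.~(\ref{E:main}) for $S$.

Fix $\varepsilon>0$. Choose $U_j$ as in the definition of thinness, and choose $A$ with $\int(|E_j|-A)_+\le\varepsilon$ for all $j$. Along a subsequence, the measures
\begin{align*}
\Lambda_j&=(|S_j|+|E_j|)\,d^4x+\sum_nr_n^{k+2}\delta_{x_n},\\
b_j&=\bigl(1_{U_j^c}|S_j|+(|E_j|-A)_+\bigr)\,d^4x
\end{align*}
converge weakly on $\Omega$ to finite measures $\Lambda$ and $b$. We have $b(\Omega)\le C\varepsilon$, with $C$ independent of $\varepsilon$. By the Lebesgue differentiation theorem, $\Lambda$ and $b$ have finite densities $\Lambda'(x_0)$ and $b'(x_0)$ at almost every point $x_0$, and $\int b'\le C\varepsilon$.

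Fix such a point and a unit timelike vector $u$ there. Make an affine change of coordinates that takes $x_0$ to the origin, $g(x_0)$ to the Minkowski metric $\eta$, and $u$ to $\partial_0$. Transform $S_j$ and $E_j$ as tensors. The conservation law is preserved, while the norms, the covering radii, and $A$ change by factors that depend only on $x_0$ and $u$.

Let $\chi_L(x)=\chi(x/L)$, where $\chi\ge0$ is a fixed bump function of unit integral. On the support of $\chi_L$ we have $|g_j-\eta|\le CL$ for large $j$. So there is a $g_j$-orthonormal frame within $CL$ of the coordinate frame, and Eq.~(\ref{E:pos}) holds for $S_j$ in that frame. It follows that Eq.~(\ref{E:pos}) holds in the coordinate frame once $CL|S_j|$ is added to $S_j^{00}$. We subtract the same amount from $E_j^{00}$.

Apply Theorem \ref{T:ineq} to the modified arrays, keeping only the balls that meet the support of $\chi_L$. Let $\tau_j$ be the sum of $r_n^{k+2}$ over these balls. Letting $j\to\infty$ and dividing by $L^4$, we obtain, for small $L$,
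\begin{multline}\label{E:blow}
\frac1{L^4}\int\chi_L\,(kS^{00}+S^{ii})\ge-\frac{C_0}{L^4}\,b\bigl(B(x_0,C_0L)\bigr)\\
-C_1\Bigl[\frac1{1+\lambda}+L+\frac\lambda L\limsup_j\tau_j^{1/(k+2)}\Bigr].
\end{multline}
The constant $C_0$ depends only on $x_0$, $u$, and $\chi$. The constant $C_1$ also involves $A$ and $\Lambda'(x_0)$, but not $L$ or $\lambda$.

For $k=2$, $\tau_j\to0$ by assumption. For $k=1$, the radii tend to zero, so the centers of the balls that we kept eventually lie in $B(x_0,CL)$. Therefore
\[
\limsup_j\tau_j\le C\Lambda\bigl(B(x_0,CL)\bigr)=O(L^4),
\]
and the last term in the bracket is $O(\lambda L^{1/3})$. In both cases we let $L\to0$ and then $\lambda\to\infty$. The result is
\[
S^\mu{}_\mu+(k+1)S_{\mu\nu}u^\mu u^\nu=kS^{00}+S^{ii}\ge-C_2\,b'(x_0),
\]
with $C_2$ independent of $\varepsilon$.

Now repeat the argument for $\varepsilon=2^{-l}$, $l=1,2,\dots$. The corresponding densities $b_l'$ have summable integrals, so $b_l'\to0$ almost everywhere. Hence Eq.~(\ref{E:main}) holds at almost every point for all $u$. By continuity it holds everywhere. \qed

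\subsection{Sharpness}\label{S:ex}

It remains to construct the examples in Theorem \ref{T:sharp}. For (iii), let $g_j=g$ be the de Sitter metric, with $T_j=-\rho g$ and $D_j=0$. A cubic lattice of spacing $C\sqrt{\beta_j}$ has at most $N_j$ sites in the unit cube if $C$ is large. Placing a sufficiently large fixed multiple of the mass $\beta_j^{3/2}$ at each site gives Eq.~(\ref{E:dom}) with bounded total mass.

For (i) and (ii) we line the particles up along strings ($q=1$) or walls ($q=2$), as suggested by Refs.~\cite{BS,AS}. Let $g=a(t)^2\eta$ be the flat Friedmann metric, in conformal time, with $\omega=-q/3$ and density $\bar\rho(t)$. Then
\[
G_{\mu\nu}[g]=8\pi a^2\bar\rho\,\diag(1,\omega,\omega,\omega).
\]
There are three sets $I$ of $q$ spatial axes. For each, let $y_I$ denote the $3-q$ transverse coordinates, and let $\eta^I$ be $\eta$ with the transverse entries replaced by zero.

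Fix a smooth $\theta\ge0$ of unit integral, supported in the unit ball of $\R^{3-q}$. For small $s$, let $\theta_s$ be the $1$-periodic extension of $s^{q-3}\theta(y/s)$. Let $F$ be the periodic solution of $\Delta F=\theta_s-1$ with zero mean, and put
\[
K=1+\|F\|_\infty+\|\nabla F\|_2^2+\|\nabla^2F\|_1 ,
\]
with norms taken over one cell. For $q=2$, direct integration gives $K\le C$. For $q=1$, the logarithmic Green function gives $|F|\le C\log(1/s)$ and $|\nabla^lF|\le C(|y|+s)^{-l}$ for $l=1,2$. So in that case $K\le C\log(1/s)$.

Define
\[
\bar\gamma=\frac{16\pi}3\sum_IF(y_I)\,\eta^I,\qquad
\gamma=\bar\gamma-\tfrac12\eta\,\bar\gamma^\mu{}_\mu,\qquad
\Theta=-\frac13\sum_I\theta_s(y_I)\,\eta^I .
\]
Since $\partial^\mu\bar\gamma_{\mu\nu}=0$, the linearized Einstein tensor of $\gamma$ is
\[
-\tfrac12\Box\bar\gamma=8\pi\bigl[\Theta-\diag(1,\omega,\omega,\omega)\bigr].
\]
For an integer $M=M_j\to\infty$, put $g_j=g+h$, where $h=a^4\bar\rho\,M^{-2}\gamma(M\mathbf x)$. Then
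\[
\|h\|_\infty\le CK/M^2,\qquad\|\partial h\|_2\le CK/M,\qquad\|\partial^2h\|_1\le CK .
\]
The second derivatives that include a time derivative are $O(K/M)$ in $L^1$.

The Einstein tensor is quasilinear. So $G[g_j]-G[g]$ equals $a^{-2}$ times the flat linearized operator applied to $h$, plus terms of order $|h||\partial^2h|+|h|+|\partial h|+|\partial h|^2$. If $K/M\to0$, it follows that
\[
G_{\mu\nu}[g_j]=8\pi a^2\bar\rho\,\Theta_{\mu\nu}(M\mathbf x)+o(1)\qquad\text{in }L^1 .
\]
The metric $g_j$ is diagonal. Define $g_j^I$ in the same way as $\eta^I$, and set
\[
(T_j)_{\mu\nu}=-\frac{\bar\rho}3\sum_I\theta_s(My_I)\,(g_j^I)_{\mu\nu},\qquad
D_j=\frac{G[g_j]}{8\pi}-T_j .
\]
Then $T_j$ satisfies even the dominant energy condition, and it converges weakly to the Friedmann source. Also, $D_j\to0$ in $L^1$. So (H1)--(H3) and condition (a) hold.

To verify Eq.~(\ref{E:dom}), take $s=M\sqrt\beta$. Then $|T_j|\le Cs^{q-3}$, and $T_j$ is supported within $\sqrt\beta$ of $O(M^{3-q})$ lines or planes. Place static particles on these with spacing $\sqrt\beta$, each of mass $Cs^{q-3}\beta^{3/2}$. This uses at most $CM^{3-q}\beta^{-q/2}$ particles, and their total mass is bounded. Any remaining particles are given zero mass.

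For (i), take $q=1$, $M=j$, and $\beta=j^{-4}$. Then $N\beta\le C$ and $K/M\to0$. For (ii), take $q=2$ and let $M\to\infty$ so slowly that $CM\le N_j\beta_j$ and $M\sqrt{\beta_j}\to0$. This completes the proof of Theorem \ref{T:sharp}. \qed

\section{Discussion}

Ref.~\cite{K20} infers an accelerated expansion from the negative pressure inside a smeared particle. We have seen that this pressure drives acceleration only when the particles are numerous enough to form extended structures. In a region of size $L$ with number density $n$, the threshold is set by the optical depth $n\beta L$. To go below $\omega=-2/3$, the particles must fill a finite fraction of space. These conclusions persist when the particles interact with a diffuse medium.

For orientation, take the baryon density $n\approx0.25\ \text{m}^{-3}$ and the Hubble length $L\approx1.3\times10^{26}$~m. Then $n\beta L\approx10^{-44}$ if $\sqrt\beta$ is the Planck length. It is still only about $3\times10^{-5}$ if $\sqrt\beta$ is as large as a proton.

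The results have definite limits. They concern classical or effective sources that satisfy the weak energy condition. The uniform convergence in (H1) excludes black holes and other strong-field objects. The examples show what conservation, the Einstein equations, and the energy conditions permit; they are not derived from a noncommutative Lagrangian. The exponents in Eq.~(\ref{E:rate}) are not claimed to be optimal. Finally, nothing is asserted about noncommutative theories that alter the field equations or generate a uniform cosmological term.

Within these limits, smearing alone does not produce dark energy. A background of smeared particles can imitate a cosmological constant only if it fills space, as ordinary vacuum energy does.

\end{document}
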